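# Polynomial-size neural network quantum states for the exact dynamics in a Rydberg atomic chain at all but isolated times

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that neural network quantum states (NQS) of the restricted Boltzmann type represent the quench dynamics of a Rydberg chain efficiently, far beyond short times. The chain has $N$ atoms and interactions truncated at any fixed range. At every time outside a set with no accumulation point, the exact wave function, including its phases, is reproduced to error $\varepsilon$ with a number of hidden spins polynomial in $N/\varepsilon$. This holds for every interaction strength and extends to every translation-invariant finite-range spin-1/2 chain. The reason is that entanglement across a measured segment decays exponentially with its length, except at isolated times. We also show that no exceptional time occurs before $|V|t=\pi/\zeta(5)$, where $V$ is the nearest-neighbour interaction, and we give the exponent explicitly in this window. For nearest-neighbour interactions the window extends to $|V|t<\pi$, which is optimal when arbitrary product states and bases are allowed.

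## 1. Introduction

The wave function of a many-body system has exponentially many amplitudes, so every practical simulation of its dynamics relies on a compressed description. Tensor networks, phase-space methods such as the discrete truncated Wigner approximation (DTWA) [1], and neural networks [2] are common choices. For tensor networks the cost in one dimension is well understood: at any fixed time, a matrix product state (MPS) of polynomial size suffices [3].

Much less is known for NQS based on restricted Boltzmann machines (RBMs). An efficient MPS does not automatically give an efficient RBM [4], and in two dimensions even shallow circuits can defeat RBMs under standard complexity assumptions [5]. General criteria for RBM efficiency exist [6, 7], but they must be verified for the state at hand. For non-integrable quenches the evidence is numerical [8, 9].

Rydberg arrays make the question concrete, since experiments exceed the sizes accessible to exact methods [10]. Naik, Shenoy, Li and Nath [11] compared DTWA and NQS with the exact dynamics of ten atoms. Adding hidden spins improved the NQS, but agreement remained confined to short times. Such a comparison cannot show how the required network grows with $N$, or whether the growth becomes exponential after some time.

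Here we answer this question for interactions of any finite range. The network size is polynomial in $N$ at all times, apart from at most finitely many in each bounded interval. We assume neither weak coupling, nor integrability, nor randomness.

The closest earlier results concern measurement statistics. Aragonés-Soria *et al.* [12] showed that the Born distribution of an injective MPS of finite bond dimension is close to a local Gibbs distribution if a purity condition holds. They proved that this condition is typical in a random model, and left open how to check it for a given state. Yang *et al.* [13] obtained efficient feedforward and recurrent networks for the Born distributions of random shallow circuits. Neither result applies to a prescribed Hamiltonian, whose evolved state is not random and generally has unbounded bond dimension.

We take from these works the link between measurement-induced entanglement and local representations. We also use the dark subspaces of Maassen and Kümmerer [14], the exterior-square estimate of Benoist *et al.* [15], and spatial transfer operators [16]. The new step is a proof that purification can fail only at isolated times. It is related in spirit to the theorem of Goldsheid and Margulis [17] that contraction by matrix products depends only on their algebraic closure.

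Section 2 defines the model and states the results. Section 3 constructs the transfer operators, and section 4 builds the network from them. Section 5 proves that exceptional times are isolated. Section 6 treats excitation numbers and Rényi entropies, and section 7 concludes.

## 2. Setup and Model

We consider an open chain of $N$ atoms with ground state $|g\rangle$ and Rydberg state $|e\rangle$. With $\hbar=1$,

$$
\hat H=-\Delta\sum_i\hat\sigma^i_{ee}+\frac{\Omega}{2}\sum_i\hat\sigma_x^i+\sum_{0<j-i\le R}\frac{V}{(j-i)^6}\,\hat\sigma^i_{ee}\hat\sigma^j_{ee}. \tag{1}
$$

Here $V=C_6/d^6$ for lattice spacing $d$, and $R=\infty$ is the untruncated model of [11]. The exact state is $|\psi(t)\rangle=e^{-i\hat Ht}|g\cdots g\rangle$. We use the ansatz of [11],

$$
\Psi(s)=\prod_{j=1}^{M}\cosh\Big(b_j+\sum_iW_{ij}s_i\Big),\qquad M=\gamma N, \tag{2}
$$

with complex parameters and spins $s_i=\pm1$ labelling $|e\rangle$ and $|g\rangle$. The network has *error* at most $\varepsilon$ if some normalized multiple of $\Psi$ lies within distance $\varepsilon$ of $\psi(t)$.

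**Theorem 1.** *Fix $\Omega,\Delta,V$ and a finite $R$. There is a set $\mathcal T$ of exceptional times, finite in every bounded interval, with the following property. For each $t\notin\mathcal T$ there are constants $C,\kappa$ such that, for all $N$ and $0<\varepsilon<1$, a network (2) with*

$$
\gamma\le C\,(N/\varepsilon)^{\kappa}
$$

*has error at most $\varepsilon$. Each hidden spin couples to at most $C\ln(2N/\varepsilon)$ consecutive atoms. The constants are uniform on compact sets of times that avoid $\mathcal T$.*

The same statement holds with $t$ fixed and $V$ as the variable. It also holds for every translation-invariant finite-range spin-1/2 Hamiltonian, with any translation-invariant product state and product basis.

The exceptional times have a physical meaning. Group the atoms into *cells* of $R$ consecutive atoms. In a chain of $n_1+n+n_2$ cells, measure the atoms of the $n$ middle cells in the basis $\{|g\rangle,|e\rangle\}$. Let $p_w$ be the probability of outcome $w$, and let $\varrho_w$ be the resulting state of the first $n_1$ cells. The entanglement left between the two outer parts is measured by

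$$
\mathcal C(n_1,n,n_2)=\sum_wp_w\sqrt{1-\operatorname{Tr}\varrho_w^2}.
$$

**Theorem 2.** *If $t\notin\mathcal T$, then $\mathcal C(n_1,n,n_2)\le Ce^{-n/\xi}$, with constants $C,\xi$ independent of $n_1,n,n_2$. If $t\in\mathcal T$, then $\lim_{n_1,n_2\to\infty}\mathcal C$ is bounded below by a positive constant independent of $n$.*

At early times the rates are explicit. Put $\zeta_R=\sum_{r\le R}r^{-5}\le\zeta(5)\approx1.037$ and $\theta=\zeta_R|V|t/2$.

**Theorem 3.** *If $0<\theta<\pi/2$, then $t\notin\mathcal T$ for all $\Omega$ and $\Delta$, and one may take*

$$
\xi^{-1}=\ln(1/\sin\theta),\qquad\kappa=4R\,\xi\ln2 .
$$

*For $R=\infty$ and $\zeta(5)|V|t<\pi$, error $\varepsilon$ is reached with $\gamma\le\exp[C(N/\varepsilon)^{1/5}\ln(2N/\varepsilon)]$.*

## 3. Transfer operators: Exact representation of the dynamics

All the finite-range cases above belong to one family. In terms of cells, write

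$$
H(\lambda)=\sum_j(h^0_j+\lambda h^1_j)+\lambda\sum_{j,\mu}J_\mu\,O^\mu_j\tilde O^\mu_{j+1}. \tag{3}
$$

The operators are Hermitian, act on single cells, and do not depend on $j$. The index $\mu$ takes finitely many values, $J_\mu\ge0$, and $\|O^\mu\|,\|\tilde O^\mu\|\le1$. Put $J=\sum_\mu J_\mu$.

The state is $e^{-iH(\lambda)}|0\cdots0\rangle$, where $|0\rangle$ is the initial state of a cell. Varying time corresponds to $\lambda=t$ and $h^0=0$; for (1), $J=\zeta_R|V|$ in this case. Varying the interaction corresponds to $\lambda=V$, with $t$ absorbed in the other coefficients.

A *history* $\alpha$ is a list of times $0<\tau_1<\dots<\tau_k<1$ with labels $\mu_1,\dots,\mu_k$, and $|\alpha|=k$. We give histories the measure $\prod_iJ_{\mu_i}d\tau_i$, so those with $k$ events have total mass $J^k/k!$. Let $\mathcal K$ be the corresponding $L^2$ space. The empty history defines a unit vector $|\emptyset\rangle\in\mathcal K$.

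For a segment of $n$ cells, let $U_n(\alpha,\beta)$ be its evolution for unit time under its own Hamiltonian, with two sets of insertions. The operators $\tilde O^\mu$ act on the first cell at the events of $\alpha$, and the operators $O^\mu$ act on the last cell at the events of $\beta$. A configuration $w$ of the segment is a word of length $|w|=n$. Define the operator $A_w$ on $\mathcal K$ by the kernel

$$
A_w(\alpha,\beta)=(-i\lambda)^{|\beta|}\langle w|U_n(\alpha,\beta)|0\cdots0\rangle . \tag{4}
$$

For the empty word, set $A_w=1$.

The Dyson series in the coupling between two segments gives $A_wA_v=A_{wv}$. The amplitude of $w$ on an open chain is $\langle\emptyset|A_w|\emptyset\rangle$. For $n\ge3$, the same expansion shows that the amplitude on a ring is $\operatorname{Tr}A_w$.

For real $\lambda$ we have $\|U_n\|\le1$. Writing $\|\cdot\|_2$ for the Hilbert–Schmidt norm, we obtain

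$$
\sum_{|w|=n}\|A_w\|_2^2\le K:=e^{J(1+\lambda^2)}\qquad(n\ge1). \tag{5}
$$

For complex $\lambda$, the bound on $U_n$ only gains a factor exponential in $|\operatorname{Im}\lambda|$. Hence each $A_w(\lambda)$ is entire in Hilbert–Schmidt norm. Below, $\lambda$ is real unless stated otherwise.

Define $\mathcal E(X)=\sum_aA_aXA_a^\dagger$ on Hilbert–Schmidt operators, where $a$ runs over the configurations of one cell. Its adjoint is $\mathcal E^*(X)=\sum_aA_a^\dagger XA_a$. The following is a continuous-time form of a familiar consequence of unitarity [16].

**Lemma 1.** *The limits $\rho=\lim\mathcal E^n(|\emptyset\rangle\langle\emptyset|)$ and $\Lambda=\lim\mathcal E^{*n}(|\emptyset\rangle\langle\emptyset|)$ exist and are continuous in $\lambda$. They are positive, have trace at most $K$, and satisfy $\operatorname{Tr}\Lambda\rho=1$. Moreover, $\mathcal E^n$ converges to the map $X\mapsto\rho\operatorname{Tr}(\Lambda X)$ in norm, faster than any exponential.*

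*Proof.* The map $\mathcal E$ is itself Hilbert–Schmidt. The ring state is normalized, so $\operatorname{Tr}\mathcal E^n=\sum_{|w|=n}|\operatorname{Tr}A_w|^2=1$ for $n\ge3$. By Lidskii's theorem [18], the nonzero eigenvalues $z_i$ satisfy $\sum_iz_i^n=1$ for these $n$. Thus

$$
\sum_i\frac{z_i^3}{1-xz_i}=\frac1{1-x}.
$$

Comparing poles and residues shows that the only nonzero eigenvalue is $1$, and that it is algebraically simple.

Its spectral projection $\Pi$ has rank one and is continuous in $\lambda$. Since $\mathcal E-\Pi$ has spectral radius zero, $\mathcal E^n-\Pi=(\mathcal E-\Pi)^n$ decays faster than any exponential. Normalization of the open chain gives $\langle\emptyset|\Pi(|\emptyset\rangle\langle\emptyset|)|\emptyset\rangle=1$, whence $\Pi(X)=\rho\operatorname{Tr}(\Lambda X)$. Then $\Pi^2=\Pi$ gives $\operatorname{Tr}\Lambda\rho=1$. Positivity and the trace bound pass to the limit, the latter from (5). ∎

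In particular, for finite-rank $X$ and $Y$,

$$
\sum_{|w|=n}\|YA_wX\|_2^2\longrightarrow\operatorname{Tr}(Y\rho Y^\dagger)\,\operatorname{Tr}(X^\dagger\Lambda X). \tag{6}
$$

We measure how far an operator is from rank one by

$$
c(X)=\big[(\operatorname{Tr}X^\dagger X)^2-\operatorname{Tr}(X^\dagger X)^2\big]^{1/2}=\sqrt2\,\|\wedge^2X\|_2 .
$$

It vanishes exactly when $X$ has rank at most one, and $c(X)=c(X^\dagger)\le\|X\|_2^2$. Since $\wedge^2$ is multiplicative, $c(XY)\le c(X)c(Y)$ and $c(XYZ)\le\|X\|^2c(Y)\|Z\|^2$. We also have

$$
\sum_ic(X_iY)\le c\Big(\big(\textstyle\sum_iX_i^\dagger X_i\big)^{1/2}Y\Big). \tag{7}
$$

To see this, put $G_i=Y^\dagger X_i^\dagger X_iY$ and apply the triangle inequality to $\operatorname{Tr}G_i=[c(X_iY)^2+\|G_i\|_2^2]^{1/2}$.

The central quantity is

$$
F_n(\lambda)=\sum_{|w|=n}c(A_w).
$$

It is continuous in $\lambda$, at most $K$, and satisfies $F_{n+n'}\le F_nF_{n'}$. We call $\lambda$ *regular* if $F_n(\lambda)<1$ for some $n$, and *exceptional* otherwise. This defines $\mathcal T$.

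The regular set is open, and on each compact subset of it

$$
F_n\le C_0e^{-n/\xi} \tag{8}
$$

with uniform constants. The point $\lambda=0$ is regular, because there (4) vanishes unless $\beta$ is empty.

## 4. Neural network quantum states

We first recall how hidden spins produce local factors. Constructions of this kind are standard [7, 19].

**Lemma 2.** *Up to a constant and a factor $e^{\sum_ia_is_i}$, every nowhere-vanishing function of $k$ spins is a product of fewer than $2^k$ factors of the form in (2), involving only those spins. A factor $e^{\sum_ia_is_i}$ costs one hidden spin per atom.*

*Proof.* Expand a logarithm of the function in the parities $\chi_S=\prod_{i\in S}s_i$. It suffices to treat $e^{g\chi_S}=\cosh g+\chi_S\sinh g$. Write $\chi_S=e^{2\vartheta}$, where $\vartheta=\frac{i\pi}4\sum_{i\in S}(1-s_i)$.

If $\sinh g$ or $\cosh g$ vanishes, the factor is a multiple of the exponential of a linear function. Otherwise choose $b$ with $e^{2b}=\tanh g$ and use

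$$
1+e^{2b+2\vartheta}=2e^{b+\vartheta}\cosh(b+\vartheta).
$$

Finally, $\cosh(W+Ws)\propto e^{as}$ when $\cosh2W=e^{2a}$. ∎

**Proposition 3.** *If $F_\ell\le\varepsilon^2/(64K^3N^2)$, then a network with $\gamma\le3\cdot4^{R\ell}$ has error at most $\varepsilon$. Each hidden spin couples to at most $2R\ell$ consecutive atoms.*

*Proof.* Cut the chain into $m$ blocks of $\ell$ cells and a remainder of fewer than $R\ell$ atoms. If $z$ is the configuration of the remainder, the amplitudes are

$$
\psi(w_1,\dots,w_m,z)=\langle\emptyset|A_{w_1}\cdots A_{w_m}|r_z\rangle .
$$

The vector $r_z$ is given by (4) for the remainder, with $\beta$ empty and couplings to absent atoms omitted. As in (5), $\sum_z\|r_z\|^2\le K$.

Let $|x_w\rangle\langle y_w|$ be the leading term in the singular value decomposition of $A_w$, and let $N_w$ be the rest. Put $p=\|A_w\|_2^2$ and $q=\|N_w\|_2^2$. The largest squared singular value is $p-q$, so

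$$
c(A_w)^2\ge p^2-(p-q)p=pq\ge q^2 .
$$

Hence $\sum_w\|N_w\|_2^2\le F_\ell=:\delta^2$.

Replacing every block by its leading term gives

$$
\phi=\langle\emptyset|x_{w_1}\rangle\langle y_{w_1}|x_{w_2}\rangle\cdots\langle y_{w_m}|r_z\rangle . \tag{9}
$$

To estimate the error, expand (9) using $|x_w\rangle\langle y_w|=A_w-N_w$. A term with $k$ factors $N_w$ contains at most $k+1$ uninterrupted runs of operators $A_w$. By (5), each run contributes at most $K$ to the squared norm, whatever its length. The squared norm of the term is therefore at most $K^{k+2}\delta^{2k}$. Summing over terms,

$$
\|\phi-\psi\|\le K\big[(1+\sqrt K\delta)^m-1\big]\le2K^{3/2}N\delta\le\varepsilon/4 .
$$

Equation (9) is a product of $m+1$ functions, each of at most $2R\ell$ consecutive spins. Replace their zeros by numbers small enough that the distance stays below $\varepsilon/2$. Normalization at most doubles this distance. Lemma 2 then gives a network with $M\le(m+1)4^{R\ell}+N\le3N4^{R\ell}$. ∎

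At a regular point, (8) allows $\ell=2\xi\ln(N/\varepsilon)+O(1)$. This gives the bounds of Theorem 1 with $\kappa=4R\xi\ln2$. It remains to show that exceptional points are isolated.

## 5. Dynamics of measurement-induced entanglement

### 5.1 Regular and exceptional times

After outcome $w$, the unnormalized state of the two outer parts is a matrix $\mathsf LA_w\mathsf R$. Here $\mathsf L^\dagger\mathsf L=\mathcal E^{*n_1}(|\emptyset\rangle\langle\emptyset|)$ and $\mathsf R\mathsf R^\dagger=\mathcal E^{n_2}(|\emptyset\rangle\langle\emptyset|)$. Thus

$$
\mathcal C(n_1,n,n_2)=\sum_{|w|=n}c(\mathsf LA_w\mathsf R)\le K^2F_n ,
$$

which decays exponentially at regular points. By Lemma 1, its limit as $n_1,n_2\to\infty$ is

$$
\mathcal C_n=\sum_{|w|=n}c(\Lambda^{1/2}A_w\rho^{1/2}).
$$

Now let $\lambda$ be exceptional. Put $\Lambda_k=\sum_{|v|=k}A_v^\dagger A_v$ and $\rho_k=\sum_{|v|=k}A_vA_v^\dagger$. Applying (7) on both sides gives

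$$
1\le F_{n+2k}\le\sum_{|w|=n}c(\Lambda_k^{1/2}A_w\rho_k^{1/2}).
$$

By Lemma 1, $\Lambda_k\to\Lambda\operatorname{Tr}\rho$ and $\rho_k\to\rho\operatorname{Tr}\Lambda$. Letting $k\to\infty$ yields

$$
\mathcal C_n\ge K^{-2}\quad\text{for all }n. \tag{10}
$$

This proves Theorem 2.

Persistent entanglement requires a two-dimensional space about which the measurements reveal nothing. We call it a *dark plane*.

**Lemma 4.** *At an exceptional point there is a linear map $D_0:\mathbb C^2\to\mathcal K$ such that $D_0^\dagger\Lambda D_0=1$ and $D_0^\dagger A_w^\dagger\Lambda A_wD_0$ is a multiple of the identity for every word $w$.*

In finite dimension this is the alternative of [14]. It can fail for general measurements in infinite dimension [20], so Appendix A proves it for the operators (4).

### 5.2 Reduction to finite dimension

Fix any real $\lambda_0$. Since $\sum_{|w|=3}|\operatorname{Tr}A_w|^2=1$, some word $u$ of length three has $A_u(\lambda_0)$ with spectral radius $r>0$. This operator is compact. It has finitely many eigenvalues of modulus $r$, and the rest of its spectrum has modulus at most some $r_1<r$.

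Choose $\nu>0$ with $(r-\nu)^2>(r+\nu)(r_1+\nu)$ and $\nu<r$. For $\lambda$ near $\lambda_0$, the spectrum of $A_u(\lambda)$ consists of a finite cluster with moduli in $(r-\nu,r+\nu)$, and a remainder with moduli below $r_1+\nu$. The spectral projection $P(\lambda)$ of the cluster is analytic in $\lambda$.

Let $E$ be the range of $P(\lambda_0)$. The operator

$$
S(\lambda)=P(\lambda)P(\lambda_0)+[1-P(\lambda)][1-P(\lambda_0)]
$$

is invertible near $\lambda_0$ and satisfies $P(\lambda)S=SP(\lambda_0)$. Hence $\iota=S|_E$ and $\eta=P(\lambda_0)S^{-1}$ are analytic, with $\eta\iota=1_E$ and $\iota\eta=P(\lambda)$. Define operators on the fixed finite-dimensional space $E$ by

$$
B_w=\eta A_w\iota,\qquad Q=\iota^\dagger\Lambda\iota,\qquad Q'=\eta\rho\eta^\dagger .
$$

For an operator $B$, let $[B]$ denote the linear map $X\mapsto B^\dagger XB$. Finally, put

$$
\mathcal B(\lambda)=\operatorname{span}\{[B_w(\lambda)]:w\text{ a word}\}.
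$$

**Lemma 5.** *For real $\lambda$ near $\lambda_0$:*

1. *$Q$ and $Q'$ are positive definite.*
2. *$\mathcal B(\lambda)$ is closed under composition.*
3. *If $\lambda$ is regular, $\mathcal B(\lambda)$ contains $[\Theta]$ for some rank-one $\Theta$ with $\|\Theta\|_2=1$.*
4. *If $\lambda$ is exceptional, there is $D:\mathbb C^2\to E$ with $D^\dagger QD=1$ such that $D^\dagger\mathcal X(Q)D$ is a multiple of the identity for every $\mathcal X\in\mathcal B(\lambda)$.*

*Proof.* (1) The identity $\mathcal E^*(\Lambda)=\Lambda$ shows that $\ker\Lambda$ is invariant under every $A_a$. If $\ker\Lambda$ met the range of $P$ nontrivially, it would contain a unit eigenvector $x$ of $A_u$ with eigenvalue $z\ne0$. Then

$$
\mathcal E^{3k}(|x\rangle\langle x|)\ge|z|^{2k}|x\rangle\langle x| .
$$

But $\Lambda x=0$, so by Lemma 1 the left side decays faster than any exponential. This contradiction gives $Q>0$. The same argument with $A_u^\dagger$, $P^\dagger$ and $\rho$ gives $Q'>0$.

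(2) Split the Hilbert–Schmidt operators into four blocks using $P$ and $1-P$. The map $[A_u]$ preserves each block. On the range of $[P]$, its eigenvalues have modulus at least $(r-\nu)^2$. On the other three blocks, its spectral radius is at most $(r+\nu)(r_1+\nu)$.

Thus $[P]$ is a spectral projection of $[A_u]$ for finitely many eigenvalues lying outside a disc that contains the remaining spectrum. By Runge's theorem, it is a norm limit of polynomials in $[A_u]$. It therefore belongs to the closed algebra

$$
\mathcal A=\overline{\operatorname{span}}\{[A_w]\}.
$$

Now $[B_w][B_v]=[\eta A_vPA_w\iota]$, and $[A_vPA_w]\in\mathcal A$. So this product is a limit of elements of the finite-dimensional space $\mathcal B(\lambda)$, and lies in it.

(3) By (6), $\sum_{|w|=n}\|B_w\|_2^2\to\operatorname{Tr}Q\operatorname{Tr}Q'>0$. On the other hand, $\sum_{|w|=n}c(B_w)\le\|\eta\|^2\|\iota\|^2F_n\to0$. Hence there are words along which $c(B_w/\|B_w\|_2)\to0$. Take $\Theta$ to be a limit point of these normalized matrices.

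(4) Take $D_0$ from Lemma 4. By linearity and continuity, $D_0^\dagger\mathcal X(\Lambda)D_0$ is a multiple of the identity for every $\mathcal X\in\mathcal A$. By (6) and part (1), some word $v$ gives $D=\eta A_vD_0\ne0$. For every word $w$,

$$
D^\dagger B_w^\dagger QB_wD=D_0^\dagger\,[PA_wPA_v](\Lambda)\,D_0 .
$$

This is a multiple of the identity, because $[PA_wPA_v]\in\mathcal A$. For the empty word the multiple is positive, since $Q>0$ and $D\neq0$. Rescaling $D$ completes the proof. ∎

### 5.3 Exceptional times are isolated

The matrices $\Theta$ and $D$ may vary irregularly with $\lambda$. The space $\mathcal B(\lambda)$, however, has a single limit at $\lambda_0$, and this suffices.

**Proposition 6.** *Regular and exceptional points cannot both accumulate at $\lambda_0$.*

*Proof.* Work on an interval around $\lambda_0$ where Lemma 5 holds. Let $k$ be the largest dimension of $\mathcal B(\lambda)$ on this interval. Choose $k$ words whose maps $[B_w(\lambda)]$ are linearly independent at some point.

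Their exterior product is real-analytic and not identically zero. It therefore has the form

$$
(\lambda-\lambda_0)^j\big[\omega_0+O(\lambda-\lambda_0)\big],\qquad\omega_0\ne0 .
$$

So these $k$ maps span $\mathcal B(\lambda)$ throughout a punctured neighbourhood of $\lambda_0$. As $\lambda\to\lambda_0$ *from either side*, $\mathcal B(\lambda)$ converges in the Grassmannian to the same subspace $\mathcal B_0$, with Plücker vector $\omega_0$.

Every element of $\mathcal B_0$ is a limit of elements of $\mathcal B(\lambda)$, and every such limit lies in $\mathcal B_0$. Consequently $\mathcal B_0$ is closed under composition and contains all $[B_w(\lambda_0)]$.

Suppose that both kinds of points accumulate at $\lambda_0$. Along the regular points, Lemma 5(3) and compactness give a rank-one $\Theta$ with $[\Theta]\in\mathcal B_0$.

Along the exceptional points, the maps $D$ of Lemma 5(4) stay bounded, because $Q(\lambda)\to Q(\lambda_0)>0$. A limit point $D$ satisfies, at $\lambda_0$,

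$$
D^\dagger QD=1,\qquad D^\dagger\mathcal X(Q)D\in\mathbb C\cdot1\quad\text{for all }\mathcal X\in\mathcal B_0. \tag{11}
$$

Equation (6) at $\lambda_0$ gives

$$
\sum_{|w|=n}\|\Theta B_wD\|_2^2\longrightarrow2\operatorname{Tr}(\Theta Q'\Theta^\dagger)>0 .
$$

Choose a word with $\Theta B_wD\ne0$, and take $\mathcal X=[B_w][\Theta]\in\mathcal B_0$. Then

$$
D^\dagger\mathcal X(Q)D=(\Theta B_wD)^\dagger Q\,(\Theta B_wD)
$$

is a $2\times2$ matrix of rank exactly one. This contradicts (11). ∎

Every real point thus has a punctured neighbourhood that is either entirely regular or entirely exceptional. The points of each type form an open set, and these two sets partition $\mathbb R$. The point $\lambda=0$ is of the first type, since the regular set is open and contains it.

By connectedness, every point is of the first type. The exceptional set therefore has no accumulation point. This completes the proof of Theorem 1 for the whole family (3). ∎

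### 5.4 An explicit time window

We return to (1), with $\lambda=t$. We use the Bernstein-type inequality of Duffin and Schaeffer [21]. If $f$ is entire of exponential type at most $\theta$, and is real with $|f|\le1$ on the real axis, then $f'^2+\theta^2f^2\le\theta^2$ there. For $f(0)=0$ and $\theta\le\pi/2$, integration gives $|f(1)|\le\sin\theta$.

The consequence extends to an entire function $\Phi$ with values in a Banach space, of type at most $\theta$, and with $\Phi(0)=0$:

$$
\|\Phi(1)\|\le\sin\theta\,\sup_{x\in\mathbb R}\|\Phi(x)\|. \tag{12}
$$

Indeed, let $g$ be $\Phi$ composed with a norming functional for $\Phi(1)$, and apply the scalar inequality to a multiple of $[g(x)+\overline{g(\bar x)}]/2$.

Consider a segment of $n$ cells. Since $\hat\sigma_{ee}=(1+\hat\sigma_z)/2$, the coupling across its $k$th inner boundary consists of single-cell terms and a sum of terms $V\hat\sigma^i_z\hat\sigma^j_z/[4(j-i)^6]$. Exactly $r$ pairs at distance $r\le R$ cross the boundary, so this sum has norm at most $\zeta_R|V|/4$. Multiply it by a complex number $x_k$, and define $A_w(x)$ by (4).

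Put $\Phi(x)=(\sqrt2\wedge^2A_w(x))_w$, normed by the sum of the Hilbert–Schmidt norms. The argument for (5) gives

$$
\|\Phi(x)\|=\sum_wc(A_w(x))\le K\exp\Big(\theta\sum_k|\operatorname{Im}x_k|\Big).
$$

If any $x_k$ is zero, the segment splits into two uncoupled parts. The kernel (4) then factorizes into a function of $\alpha$ times a function of $\beta$, so $\Phi(x)=0$. Applying (12) to the $n-1$ variables in turn yields

$$
F_n=\|\Phi(1,\dots,1)\|\le K(\sin\theta)^{n-1}. \tag{13}
$$

This proves Theorem 3 for finite $R$.

For the untruncated potential, cutting the range at $R$ changes the state by at most $Nt|V|/(5R^5)$. Choose $R=\lceil(Nt|V|/\varepsilon)^{1/5}\rceil$, so that this change is at most $\varepsilon/5$. Since $\zeta_R\le\zeta(5)$, the bound (13) is uniform in $R$. Proposition 3 therefore applies with error $\varepsilon/2$ and $\ell=O(\ln(2N/\varepsilon))$, which gives the last claim of Theorem 3. ∎

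The proof of (13) allows any product initial state and basis, and in that generality it is sharp. Take $R=1$ and $\Omega=\Delta=0$. Start each atom in $(|g\rangle+|e\rangle)/\sqrt2$ and measure $\hat\sigma_x$. With one unmeasured atom at each end, the state after outcomes $w_j=\pm1$ is the matrix

$$
\tfrac12\,T\prod_{j=1}^n\Big[\tfrac12\operatorname{diag}(1,w_j)\,T\Big],\qquad T=\begin{pmatrix}1&1\\1&e^{-iVt}\end{pmatrix}.
$$

For $2\times2$ matrices $c=\sqrt2\,|\det|$, so $\mathcal C(1,n,1)=|\sin(Vt/2)|^{n+1}/\sqrt2$. The decay rate in (13) is attained. The time $|V|t=\pi$, at which the cluster state [22] forms, is exceptional. Exceptional times therefore cannot be removed from the general form of Theorem 2.

## 6. Excitation and correlation dynamics

A network with error $\varepsilon$ reproduces the quantities studied in [11]. All its reduced density matrices are within $2\varepsilon$ of the exact ones in trace norm. The total number of excitations thus has error at most $2\varepsilon N$, which becomes arbitrarily small at polynomial cost. Every purity has error at most $4\varepsilon$. Since two-site purities are at least $1/4$, the two-site entropies $-\ln\operatorname{Tr}\varrho^2$ have error at most $16\varepsilon$.

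The bipartite Rényi entropy is controlled as well. The expansion of section 3, applied across any cut, writes the wave function as a product of two operators with Hilbert–Schmidt norms at most $\sqrt K$. Its Schmidt coefficients $d_i$ therefore satisfy $\sum_id_i\le K$. Hölder's inequality gives

$$
1=\sum_id_i^2\le\Big(\sum_id_i\Big)^{2/3}\Big(\sum_id_i^4\Big)^{1/3},
$$

so the purity is at least $K^{-2}$. For $\varepsilon\le1/(8K^2)$, the bipartite entropy has error at most $8K^2\varepsilon$, independently of $N$ and of the cut.

For the weak interaction $V=0.2\,\Omega$ considered in [11], the explicit window of Theorem 3 includes all $\Omega t\le15$. Theorem 1 covers later times and the blockade regime for every finite range.

## 7. Conclusions and Outlook

The RBM ansatz represents the quench dynamics of a finite-range Rydberg chain at polynomial cost in the number of atoms and the inverse error, at all but isolated times. There is no finite time beyond which the required size becomes exponential in $N$. The same holds for every translation-invariant finite-range spin-1/2 chain, because measurement-induced entanglement can be long-ranged only at isolated times.

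Several questions remain open:

- Outside the window of Theorem 3, the proof gives no explicit bound on $\kappa$ or on the location of $\mathcal T$. The exponent may grow quickly with time, as the numerical results of [8] would suggest.
- We do not know whether $\mathcal T$ is empty for the quench from $|g\cdots g\rangle$. We make no claim about the network size at exceptional times.
- For the untruncated van der Waals potential, we obtain only a subexponential size, and only for $\zeta(5)|V|t<\pi$.
- Our results concern the existence of the network. They do not show that the time-dependent variational principle finds it, and they do not address the accuracy of DTWA.

## Appendix A. Existence of a dark plane

We prove Lemma 4 by adding a tightness argument to the martingale method of [14, 15]. Put $p(w)=\|\Lambda^{1/2}A_w\rho^{1/2}\|_2^2$. By Lemma 1, this is a probability distribution on the words of each length, and $\sum_ap(aw)=p(w)$. Generate random words $w_n$ by adding letters on the left, and define

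$$
Y_n=\frac{A_{w_n}\rho^{1/2}}{\sqrt{p(w_n)}},\qquad G_n=Y_n^\dagger\Lambda Y_n .
$$

Then $\operatorname{Tr}G_n=1$. The identity $\mathcal E^*(\Lambda)=\Lambda$ makes $G_n$ a martingale in the Hilbert–Schmidt space. Hence $m_n=\mathbf E\|G_n\|_2^2\le1$ is nondecreasing, and

$$
\mathbf E\|G_{n+k}-G_n\|_2^2=m_{n+k}-m_n\longrightarrow0\qquad(n\to\infty).
$$

For each word $v$, define the continuous function

$$
f_v(Y)=\big\|Y^\dagger A_v^\dagger\Lambda A_vY-\operatorname{Tr}(Y^\dagger A_v^\dagger\Lambda A_vY)\,Y^\dagger\Lambda Y\big\|_2 .
$$

At $Y=Y_n$, the trace is the conditional probability that $w_{n+|v|}=vw_n$. Therefore

$$
\mathbf Ef_v(Y_n)\le\mathbf E\|G_{n+|v|}-G_n\|_2\longrightarrow0 .
$$

Next, let $\mathsf P$ be a finite-rank orthogonal projection. From $\mathcal E(\rho)=\rho$ and (5), we have $\mathbf E\|Y_n\|_2^2\le K$ and

$$
\mathbf E\|(1-\mathsf P)Y_n\|_2^2\le\operatorname{Tr}[(1-\mathsf P)\rho],\qquad
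\mathbf E\|Y_n(1-\mathsf P)\|_2^2\le K\operatorname{Tr}[(1-\mathsf P)\rho].
$$

Since $\rho$ has finite trace, both bounds can be made arbitrarily small, uniformly in $n$. The laws of $Y_n$ are thus tight in Hilbert–Schmidt norm. By Prokhorov's theorem, a subsequence converges in law to a random operator $Y$.

Almost surely, $\operatorname{Tr}Y^\dagger\Lambda Y=1$ and $f_v(Y)=0$ for all of the countably many words $v$. On the closed set where this trace equals one, $c(\Lambda^{1/2}Y)$ is bounded and continuous. Since $\mathbf E\,c(\Lambda^{1/2}Y_n)=\mathcal C_n$, equation (10) gives $\mathbf E\,c(\Lambda^{1/2}Y)\ge K^{-2}$.

We may therefore fix a realization with these properties for which $Y^\dagger\Lambda Y$ has rank at least two. Let $e_1,e_2$ be orthonormal eigenvectors with eigenvalues $g_1,g_2>0$. The map $D_0$ with columns $Ye_1/\sqrt{g_1}$ and $Ye_2/\sqrt{g_2}$ has the required properties. ∎
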